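\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{eucal}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\hq}{/\!\!/}
\newcommand{\Grpd}{\mathcal{S}}
\newcommand{\grpd}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}

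\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\title{Cartesian closed $\infty$-categories of finite presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N60, 18D15, 18B25, 55R35}

\begin{document}

\begin{abstract}
We determine all small $\infty$-categories $\CC$ whose presheaves of finite
(that is, $\pi$-finite) $\infty$-groupoids form a cartesian closed
$\infty$-category. The criterion is a finiteness property of the slices of the
profinite completion of $\CC$, and it implies local cartesian closure and the
existence of a subobject classifier. The result holds at each truncation level;
in particular, a category of finite presheaves of sets is a topos as soon as it
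is cartesian closed. We also determine when the exponentials are inherited from
all presheaves. Finally we show that, under a countability assumption, the
class of coefficients cannot be enlarged over a certain three-element monoid,
whereas over $\infty$-groupoids it can.
\end{abstract}

\maketitle

{\small\tableofcontents}

\setcounter{section}{-1}

\section{Introduction}

\begin{blanko}{Finite $\infty$-groupoids as coefficients (G\'alvez-Carrillo--Kock--Tonks, Anel).}
An $\infty$-groupoid is \emph{finite} if it has finitely many components and
finitely many nontrivial homotopy groups, all of them finite. The
$\infty$-category $\grpd$ of finite $\infty$-groupoids supplies the scalars for
the homotopy linear algebra of G\'alvez-Carrillo, Kock and Tonks, who prove
that it is locally cartesian closed \cite[3.17--3.19]{GKT}. Their Theorem~3.18
concerns a base $\infty$-groupoid $S$ with finite components, possibly
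infinitely many. Its proof shows that exponentials over $S$ preserve finiteness
of fibres, so that the $\infty$-category $\grpd^S$ of finite presheaves is
cartesian closed. (The theorem is worded for the $\infty$-category $\grpd_{/S}$
of finite $\infty$-groupoids over $S$. For $S$ finite this is equivalent to
$\grpd^S$. Otherwise it has no terminal object, so $\grpd^S$ is the version to
generalise.)

Anel \cite{Anel} went on to show that $\grpd$ has most of the features expected
of an elementary $\infty$-topos. He also noted that cartesian closure is lost
if one admits all $\infty$-groupoids with finite homotopy groups
\cite[2.8.7]{Anel}.
\end{blanko}

\begin{blanko}{Finite presheaves of sets (Johnstone).}
Over an $\infty$-groupoid, exponentials are computed pointwise. With
non-invertible arrows in the base this is no longer so, and cartesian closure
can fail even for finite sets: it fails for the monoid $\mathbb N$ and for the
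simplex category. Two sufficient conditions are classical
\cite[A2.1]{Johnstone}. Finite presheaves of sets form a topos if the base is a
group, and also if its slices are essentially finite.
\end{blanko}

\medskip

The present paper gives necessary and sufficient conditions for an arbitrary
base, and then examines how far the coefficients can be varied.

\begin{blanko}{From $\infty$-groupoids to $\infty$-categories.}
Let $\CC$ be any small $\infty$-category and let $0\le n\le\infty$. Write
$\grpd_n$ for the $n$-truncated finite $\infty$-groupoids, with
$\grpd_\infty=\grpd$, and put
$$\PP_n(\CC)=\Fun(\CC\op,\grpd_n).$$
A \emph{quotient} of $\CC$ is a functor $q:\CC\to\DD$, essentially surjective
and full on homotopy categories, where $\DD$ has finite mapping spaces. The
$\infty$-groupoids $B_q(c)=(\DD_{/qc})^{\simeq}$ form a cofiltered system
$B(c)$, which may be thought of as the space of arrows into $c$ in the
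profinite completion of $\CC$. Such a system is \emph{$n$-small} if it has only
finitely many homotopy classes of maps to each object of $\grpd_n$. Our main
result is Theorem~\ref{thm:main}:

\smallskip
{\em The following are equivalent.
\begin{enumerate}
\item $\PP_n(\CC)$ is cartesian closed.
\item $\PP_n(\CC)$ is locally cartesian closed and has a subobject classifier.
\item $B(c)$ is $n$-small for every $c\in\CC$.
\end{enumerate}}
\smallskip

For $n=0$ the last condition says that the number of components of $B_q(c)$ is
bounded as $q$ varies. For $n\ge1$ it also involves fundamental groups and
cohomology, and it gets strictly stronger as $n$ grows. If $\CC$ is an
$\infty$-groupoid, every $B_q(c)$ is contractible and we recover the result of
\cite{GKT}.
\end{blanko}

\begin{blanko}{Inherited exponentials.}
In \cite{GKT} the exponentials are those of the $\infty$-category $\PP(\CC)$ of
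all presheaves. In general this is a stronger requirement, and it has a
criterion of its own. We single out a subcategory $\VV\subset\CC$ whose arrows
are inverted by all finite presheaves, and prove in
Theorem~\ref{thm:inherited}:

\smallskip
{\em $\PP_n(\CC)$ is closed under exponentials in $\PP(\CC)$ if and only if it
is closed under dependent products, if and only if every $c$ is virtually a
retract of an object of $\VV$ and the classifying space of $\VV_{/c}$ is
$n$-small.}
\smallskip

For a monoid, $\VV$ is the smallest submonoid closed under taking factors.
\end{blanko}

\begin{blanko}{The coefficients.}
Let $\KK$ be a class of $\infty$-groupoids with countably many components,
containing the finite sets. In Theorems~\ref{thm:largest} and~\ref{thm:exotic}
we prove:

\smallskip
{\em If the $\KK$-valued presheaves on the monoid $\{1,x,0\}$, with $x^2=0$,
form a cartesian closed $\infty$-category, then $\KK\subset\grpd$. On the other
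hand, there is a class $\KK\supsetneq\grpd$, all of whose homotopy sets and
groups are finite, such that $\KK^S$ is cartesian closed for every
$\infty$-groupoid $S$.}
\smallskip

Thus the truncation hypothesis in \cite{GKT} can be relaxed over
$\infty$-groupoids, and is forced once finite categories are allowed as bases.
We do not know whether it is forced by local cartesian closure alone
(see~\ref{open}).
\end{blanko}

\bigskip

The paper is arranged as follows. Section~\ref{sec:prelim} reduces the
existence of exponentials to the finiteness of a certain filtered colimit, and
Section~\ref{sec:small} translates smallness into cohomology. Sufficiency of
the criterion is proved in Section~\ref{sec:suff}.

Necessity is harder, because we must manufacture finite presheaves on an
$\infty$-category about which nothing is known. Section~\ref{sec:zero} does
this in degree zero, using a compact poset of objects ordered by retraction.
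Section~\ref{sec:higher} treats the higher degrees by descending induction on
that poset.

Section~\ref{sec:inherited} deals with inherited exponentials and gives
examples. Section~\ref{sec:coeff} is about the coefficients.

\begin{blanko}{Related work.}
We know of no earlier necessary and sufficient condition, even for $n=0$.
Finite and profinite $\infty$-categories with invertible endomorphisms are
central to the work of Barwick, Glasman and Haine \cite{BGH}; much of the
difficulty below comes from proper retracts, which do not occur there.
Rogers \cite{Rogers} studies the Grothendieck topos generated by the finite
actions of a monoid. Our condition on fundamental groups is Serre's
condition~(F) \cite[III.4.1]{Serre}.

Theorem~\ref{thm:largest} is in the spirit of Smyth's theorem on the largest
cartesian closed category of domains \cite{Smyth}. Theorem~\ref{thm:exotic}
relies on the known description of maps out of classifying spaces of $p$-groups
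\cite{DZ}, \cite{BL}. It also uses the idea of the kernel of such a map, due to
Notbohm \cite{Notbohm}; see \cite{FF} for related arguments.
\end{blanko}

\section{Preliminaries on finite presheaves}\label{sec:prelim}

We use $\infty$-categories as in \cite{HTT}. Throughout, $\CC$ is a small
$\infty$-category and $0\le n\le\infty$. We write $h\CC$ for the homotopy
category, $|\CC|$ for the classifying space, $y$ for the Yoneda embedding, and
$\Grpd$ for the $\infty$-category of $\infty$-groupoids. Exponentials $Y^X$ and
dependent products $\Pi_fY$ always mean those of $\PP(\CC)$. Objects of
$\PP_\infty(\CC)$ are called \emph{finite presheaves}.

From \cite[3.5, 3.9, 3.17]{GKT} we use that $\grpd$ is closed under finite
limits and mapping spaces, and that a map with finite base and finite fibres
has finite total space. Clearly $\grpd$ is also closed under retracts.

\begin{blanko}{Totalisations.}\label{tot}
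For a small $\infty$-category $\EE$, let $N_k\EE=\Map([k],\EE)$ be the
$\infty$-groupoid of chains $e_0\to\dots\to e_k$. The Bousfield--Kan formula
\cite[Theorem~5.8]{MG}, \cite[\S2]{Haugseng} gives, naturally in $\EE$ and in a
presheaf $Y$,
$$\lim_{\EE\op}Y\;\simeq\;\Tot\Big([k]\mapsto\lim_{e_\bullet\in N_k\EE}Y(e_0)\Big).$$
For $m<\infty$, the totalisation of a cosimplicial $m$-truncated
$\infty$-groupoid agrees with its $(m+1)$st partial totalisation, which is a
finite limit. Such totalisations therefore commute with filtered colimits and
preserve finiteness.
\end{blanko}

\begin{blanko}{Quotients.}\label{quotients}
An $\infty$-category is \emph{locally finite} if its mapping spaces are finite;
$\grpd$ is an example. Let $\QQ$ be the $\infty$-category of quotients
$q:\CC\to\DD$, with functors under $\CC$ as morphisms. We write $\DD'$ and
$\DD_0$ for the targets of $q'$ and $q_0$.

In a locally finite $\infty$-category each object has finitely many retracts up
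to equivalence, since it has finitely many homotopy classes of idempotents.
Counting homotopy classes of arrows shows that mutual retracts are equivalent,
and that a split monomorphism or split epimorphism between equivalent objects
is invertible. Thus retraction is a partial order on equivalence classes of
objects.
\end{blanko}

\begin{lemma}\label{lem:colim}
$\QQ$ is cofiltered, and
$\PP_\infty(\CC)\simeq\colim_{q\in\QQ\op}\PP_\infty(\DD)$.
\end{lemma}

\begin{proof}
Let $\QQ'\supset\QQ$ consist of all essentially surjective functors from $\CC$
to locally finite $\infty$-categories. It is essentially small. It has finite
limits, obtained by taking the limit under $\CC$ and then the essential image,
so it is cofiltered. Every $q\in\QQ'$ receives a map from a quotient: factor
$h\CC\to I\to h\DD$ as a full bijective-on-objects functor followed by a
faithful one, and take $\DD\times_{h\DD}I$. Hence $\QQ$ is cofiltered and
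coinitial in $\QQ'$.

Let $\EE$ be locally finite. The fibre of
$\colim_{q\in\QQ'}\Map(\DD,\EE)\to\Map(\CC,\EE)$ over a functor $\phi$ is the
colimit of the presheaf on $\QQ'$ represented by the essential image of $\phi$,
so it is contractible. Now take $\EE=\Fun([k],\grpd)\op$ for all $k$.
\end{proof}

\begin{blanko}{Coreflections.}\label{flat}
For $W\in\PP(\CC)$ put $W^\flat=\colim_{A\to W}A$, where $A$ runs over finite
presheaves. Then $W^\flat(c)$ is the classifying space of the $\infty$-category
of diagrams $y(c)\to A\to W$ with $A$ finite. Equivalently,
\begin{equation}\label{eq:flat}
W^\flat(c)\;\simeq\;\colim_{(A,\,a\in A(c))}\Map(A,W).
\end{equation}
This colimit is filtered, because finite presheaves are closed under finite
limits.

An exponential of $X,Y$ in $\PP_n(\CC)$ is the same as a coreflection of $Y^X$
into $\PP_n(\CC)$. Likewise, a coreflection of $\Pi_fY$ is a dependent product
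in $\PP_n(\CC)$, and a coreflection of the subobject classifier $\Omega$ of
$\PP(\CC)$ is a subobject classifier in $\PP_n(\CC)$.
\end{blanko}

\begin{lemma}\label{lem:corefl}
An $n$-truncated presheaf $W$ has a coreflection into $\PP_n(\CC)$ if and only
if $W^\flat$ is finite.
\end{lemma}

\begin{proof}
Truncation preserves finiteness, and $W^\flat$ is $n$-truncated by
\eqref{eq:flat}, so we may take $n=\infty$. Let
$N:\PP(\CC)\to\PP(\PP_\infty(\CC))$ be the restricted Yoneda functor and $L$
its left adjoint. Then $W^\flat=LNW$, and $W$ has a coreflection exactly when
$NW$ is representable. If $NW$ is represented by $A$, then $W^\flat\simeq A$ is
finite. Conversely, by a triangle identity $NW$ is a retract of $NW^\flat$,
which is representable if $W^\flat$ is finite. Since finite presheaves are
closed under retracts, $NW$ is then representable too.
\end{proof}

\section{Small systems of $\infty$-groupoids}\label{sec:small}

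\begin{blanko}{Systems.}
By a \emph{system} we mean a cofiltered diagram $B=(B_i)$ of $\infty$-groupoids
such that each map $\lim B\to B_i$ is surjective on $\pi_0$. A single
$\infty$-groupoid is regarded as a constant system. Coefficients on $B$ are
always defined on some $B_{i_0}$ and pulled back, and we put
$$\Gamma(B;G)=\colim_i\Gamma(B_i;G),\qquad H^k(B;L)=\colim_iH^k(B_i;L).$$
Here $G$ is a family of $\infty$-groupoids, $\Gamma$ denotes sections, and $L$
is a local system of abelian groups. We call $B$ \emph{$n$-small} if
$\colim_i\pi_0\Map(B_i,K)$ is finite for every $K\in\grpd_n$.

If the numbers $|\pi_0B_i|$ are bounded, then beyond some index $B$ is a finite
sum of connected systems, its \emph{components}. Each has a base point, and so
a fundamental pro-group. A pro-group is \emph{of type} (F) if it has finitely
many homomorphisms to each finite group.
\end{blanko}

\begin{lemma}\label{lem:small}
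For a system $B$ the following are equivalent.
\begin{enumerate}
\item $B$ is $n$-small.
\item The numbers $|\pi_0B_i|$ are bounded. If $n\ge1$, moreover, each component
has fundamental pro-group of type {\rm(F)}, and $H^k(B;L)$ is finite for all
integers $k\le n$ and all local systems $L$ of finite abelian groups.
\item $\Gamma(B;G)\in\grpd_n$ for every family $G$ with values in $\grpd_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Taking for $K$ a two-element set bounds $|\pi_0B_i|$, so we
may assume $B$ connected. Classifying spaces of finite groups give type~(F).
Let $L$ have stalk $L_0$, put $H=\Aut L_0$, and let $1\le k\le n$. Then
$H^k(B;L)$ is $\pi_0$ of a fibre of
$\Gamma(B;K(L_0,k)\hq H)\to\Gamma(B;BH)$. The source has finite $\pi_0$ and the
target has finite fundamental groups, so $H^k(B;L)$ is finite.

(2)$\Rightarrow$(3). We may assume $B$ connected, so that the Postnikov tower of
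$G$ is finite. The set $\Gamma(B;\tau_{\le0}G)$ is finite. A nonempty fibre of
$\Gamma(B;\tau_{\le k}G)\to\Gamma(B;\tau_{\le k-1}G)$ has the form
$\Gamma(B;K(L,k))$ for a local system $L$ of finite groups, since a point of it
is a section over some $B_i$ and provides base points. For $k\ge2$ its homotopy
groups are the $H^{k-j}(B;L)$. For $k=1$ it is the quotient by the stalk $L_0$
of the set of crossed homomorphisms $\pi_1B\to L_0$. That set is finite, as it
embeds in $\Hom(\pi_1B,L_0\rtimes\Aut L_0)$.

(3)$\Rightarrow$(1). Take $G$ constant.
\end{proof}

\begin{blanko}{Fibrations.}\label{fibrations}
Let $Z\to A$ be a map of cofiltered diagrams of finite $\infty$-groupoids, with
$A$ pointed and connected, and let $F$ be the diagram of fibres. Cofiltered
limits of finite groups are exact, so a base point of $F$ gives an exact
sequence of profinite groups
$$\pi_1F\to\pi_1Z\to\pi_1A.$$
The image of the second map is open if the $|\pi_0F_i|$ are bounded. For a local
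system $L$ of finite abelian groups on $Z$, the colimit of the Serre spectral
sequences converges to $H^*(Z;L)$. Whenever $H^b(F;L)$ is finite, it is a local
system on $A$ and
$$E_2^{a,b}=H^a(A;H^b(F;L)).$$
Indeed, a filtered diagram of finite continuous modules with finite colimit is
ind-isomorphic to that colimit.

A profinite group is of type (F) if and only if it has finitely many open
subgroups of each index. This property passes to quotients, and in both
directions between a group and an open subgroup. It also passes to extensions.
For suppose $N$ and $H/N$ have it, and let $N_m$ be the intersection of the open
subgroups of $N$ of index at most $m$. Every open subgroup of $H$ of index at
most $m$ contains $N_m$. Since $N/N_m$ is finite, $H/N_m$ has an open subgroup
isomorphic to an open subgroup of $H/N$, and so is of type~(F).
\end{blanko}

\begin{lemma}\label{lem:ext}
Let $Z\to A$ be a map of systems of finite $\infty$-groupoids. Suppose that $A$
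is $n$-small, and that each component of $A$ has a point whose fibres form an
$n$-small system. Then $Z$ is $n$-small.
\end{lemma}

\begin{proof}
We may assume $A$ connected, with fibre $F$. Since $\pi_0F_i\to\pi_0Z_i$ is
surjective, the $|\pi_0Z_i|$ are bounded and each component of $Z$ has a base
point in $F$. The remaining conditions in Lemma~\ref{lem:small}(2) follow
from~\ref{fibrations}.
\end{proof}

\section{Dependent products from small slices}\label{sec:suff}

\begin{blanko}{The slice systems.}
Recall that $B_q(c)=(\DD_{/qc})^\simeq$. This is a functor of $q$, and of $c$ by
postcomposition. Each of its components is finite. Each also contains an arrow
coming from $\CC$, so $B(c)=(B_q(c))_{q\in\QQ}$ is a system.
\end{blanko}

\begin{prop}\label{prop:suff}
If every $B(c)$ is $n$-small, then $\PP_n(\CC)$ is locally cartesian closed and
has a subobject classifier.
\end{prop}

\begin{proof}
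We apply Lemma~\ref{lem:corefl}. By Lemma~\ref{lem:colim}, every pair $(A,a)$ in
\eqref{eq:flat} receives a map from some $(q^*y(qc),\id)$. Subobjects of
$q^*y(qc)$ are sieves on $qc$, and these are certain subsets of $\pi_0B_q(c)$.
Their number is bounded independently of $q$, so $\Omega^\flat(c)$ is finite.

Now take $Y\to X\xrightarrow{f}Z$ in $\PP_n(\CC)$. This diagram comes from some
quotient $q_0$. For $q\to q_0$ write $Y_q\to X_q\to Z_q$ for its pullback to
$\DD$. The $\infty$-groupoid $(\Pi_fY)^\flat(c)$ is $|\JJ|$, where $\JJ$ is the
$\infty$-category of tuples
$$\big(A\in\PP_\infty(\CC),\quad a\in A(c),\quad A\to Z,\quad
A\times_ZX\to Y\text{ over }X\big).$$
These are finite diagrams, so by Lemma~\ref{lem:colim} $\JJ$ is the filtered
colimit of the corresponding $\infty$-categories $\JJ_q$ for $\DD$. On $\DD$ the
presheaf $y(qc)$ is finite, so the pair $(y(qc),\id)$ is initial. Therefore
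$$(\Pi_fY)^\flat(c)\;\simeq\;\colim_q|\JJ_q|\;\simeq\;\colim_q\,(\Pi_{f_q}Y_q)(qc).$$
It suffices to show that the fibre over each $z\in Z(c)$ is finite. That fibre
is
$$\colim_q\;\lim_{\EE_q\op}G,$$
where $\EE_q$ is the $\infty$-category of elements of $y(qc)\times_{Z_q}X_q$,
and $G$ is the presheaf of fibres of $Y_q\to X_q$.

Only finitely many objects of $\DD_0$ map to $q_0c$, up to equivalence. So $G$
is $m$-truncated for a finite $m$ independent of $q$. By~\ref{tot} and
Lemma~\ref{lem:small}, it remains to prove that $(N_k\EE_q)_q$ is an $n$-small
system for each $k$.

A point of $N_k\EE_q$ is a chain $e_0\to\dots\to e_k\to qc$ with a point of
$X_q(e_k)$ over the restriction of $z$. Up to equivalence all such points come
from $\CC$, so we do have a system. Over a point coming from $\CC$, the fibres
of $N_0\EE_q\to B_q(c)$ form a constant finite system. For $k\ge1$, the fibres
over such a point of the map $N_k\EE_q\to N_{k-1}\EE_q$ forgetting $e_0$ form
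the system $B(e_1)$. Lemma~\ref{lem:ext} and induction on $k$ finish the proof.
\end{proof}

\section{Finiteness of the slices in degree zero}\label{sec:zero}

In this section and the next we assume that $\PP_n(\CC)$ is cartesian closed,
until we reach Theorem~\ref{thm:main}. Fix $c\in\CC$, and let $\OO\subset\CC$ be
the full subcategory of objects admitting an arrow to $c$. Presheaves on $\OO$
are regarded as presheaves on $\CC$, empty outside $\OO$, and similarly in
quotients.

\begin{blanko}{Recognisable maps.}\label{recog}
For $X,Y\in\PP_0(\CC)$, call a map $y(e)\times X\to Y$ \emph{recognisable} if it
factors through $A\times X$ by means of a map $y(e)\to A$ with
$A\in\PP_0(\CC)$. Such a map comes from a point of $(Y^X)^\flat(e)$. Hence there
are only finitely many.

The \emph{support} of a presheaf of pointed sets consists of the objects at
which it has more than one element.
\end{blanko}

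\begin{lemma}\label{lem:wedge}
Let $P_1,P_2,\dots$ be presheaves of finite pointed sets on $\OO$, each with
nonempty support. Then some object lies in infinitely many of the supports.
\end{lemma}

\begin{proof}
Otherwise $X=\bigvee_jP_j$ is finite. Collapsing any set of summands gives an
endomorphism of $X$, and hence a recognisable map $y(c)\times X\to X$. These
maps are distinct because every object of $\OO$ maps to $c$. This
contradicts~\ref{recog}.
\end{proof}

\begin{prop}\label{prop:zero}
The system $B(c)$ is $0$-small.
\end{prop}

\begin{proof}
If not, choose quotients $q_1\leftarrow q_2\leftarrow\cdots$ with
$|\pi_0B_{q_k}(c)|\ge k$. Let $D_k$ be the ordinary category with the objects of
$\OO$ and hom sets $\pi_0\Map(q_kd,q_ke)$. Below, `bounded' means bounded
independently of $k$. Let $\Theta_k$ be the poset of isomorphism classes of
$D_k$, ordered by retraction, and put $\Theta=\lim_k\Theta_k$. Each object of
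$\OO$ determines a point of $\Theta$, its \emph{type}.

\smallskip
\emph{Step 1: every point of $\Theta$ lies below a maximal point, and maximal
points are types of objects.}
For $d\in\OO$, let $P_{d,k}(e)$ be the set of split epimorphisms $e\to d$ in
$D_k$, with a base point added. This is a presheaf, if composites that are not
split epic are sent to the base point. Its support consists of the objects above
$d$ in $\Theta_k$. Since each object has finitely many retracts,
Lemma~\ref{lem:wedge} shows that $\Theta_k$ is finite. Thus $\Theta$ is compact
with a closed order, and Zorn's lemma gives the first assertion.

Let $\xi\in\Theta$ be represented in $\Theta_k$ by $d_k$. The supports of the
$P_{d_k,k}$ decrease with $k$, so by Lemma~\ref{lem:wedge} some object lies in
all of them. Its type is at least $\xi$, and so equals $\xi$ if $\xi$ is
maximal.

\smallskip
\emph{Step 2: there are finitely many maximal points.}
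For $\xi$ maximal, put $P_\xi(e)=\{*,1\}$ if $e$ has type $\xi$, and
$P_\xi(e)=\{*\}$ otherwise. Let an arrow carry $1$ to $1$ if it is invertible in
every $D_k$, and to $*$ otherwise. To check functoriality, suppose that
$e''\xrightarrow{v}e'\xrightarrow{u}e$ is invertible in every $D_k$, with $e$ of
type $\xi$. Then $u$ is split epic in every $D_k$, so $e'$ has type $\xi$ by
maximality. Hence $u$, and then $v$, is invertible in every $D_k$. The $P_\xi$
have disjoint nonempty supports, so Lemma~\ref{lem:wedge} proves the claim.
Choose objects $d_1,\dots,d_r$ representing the maximal points.

\smallskip
\emph{Step 3: for $d=d_i$ and $e\in\OO$, the number of orbits of $\Aut_{D_k}(d)$
on $D_k(d,e)$ is bounded.}
Let $\xi$ be the type of $d$. A set $\Sigma$ of orbits defines a map
$y(e)\times P_\xi\to P_\xi$. It sends $(f,1)$ to $1$ if $f$ is isomorphic in
$(D_k)_{/e}$ to a member of one of the orbits in $\Sigma$, and sends everything
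else to $*$. This map is natural, factors through $D_k(-,e)\times P_\xi$, and
determines $\Sigma$. Now apply~\ref{recog}.

\smallskip
\emph{Step 4: stabilisation.}
In $D_k$ every object is a retract of some $d_i$, so a sieve is determined by
its arrows with domain among the $d_i$. By Step~3, the number of sieves on any
fixed object is bounded. Split monomorphisms generating the same sieve have
isomorphic domains, so $|\Theta_k|$ is bounded. The surjections
$\Theta_{k+1}\to\Theta_k$ are therefore eventually bijective. Choose objects
$e_1,\dots,e_t$ representing $\Theta_k$ for all large $k$.

Taking preimages embeds the sieves on $e_j$ in $D_k$ into those in $D_{k+1}$.
Choose $l$ such that these embeddings are bijective for all $j$ and all
$k\ge l$. They then preserve the largest proper sieve, which consists of the
arrows that are not split epic. Consequently, for $k\ge l$, an endomorphism of
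$e_j$ in $D_k$ is invertible if its image in $D_l$ is.

\smallskip
\emph{Step 5: conclusion.}
For $e=e_j$, choose $d=d_i$ and arrows $s:e\to d$ and $p:d\to e$ of $\CC$ with
$ps=\id$ in $D_l$. The kernel $U_k$ of $\Aut_{D_k}(d)\to\Aut_{D_l}(d)$ has
bounded index, so by Step~3 it has boundedly many orbits on $D_k(d,c)$. Suppose
that $f,g\in D_k(e,c)$ satisfy $fp=gpu$ with $u\in U_k$. Then $f(ps)=g(pus)$,
and both $ps$ and $pus$ are invertible by Step~4. So $f$ and $g$ are isomorphic
over $c$. Summing over $j$, we find that $|\pi_0B_{q_k}(c)|$ is bounded, a
contradiction.
\end{proof}

\begin{cor}\label{cor:stable}
There is a quotient $q_0$ such that $\pi_0B_q(e)\to\pi_0B_{q_0}(e)$ is a
bijection of finite sets for all $q\to q_0$ and all $e\in\OO$. An arrow of $\DD$
between objects of $q(\OO)$ is then invertible, or split monic, if and only if
its image in $\DD_0$ is.
\end{cor}

\begin{proof}
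The number of equivalence classes of objects in $q(\OO)$ is at most
$|\pi_0B_q(c)|$. Choose $q_1$ maximising it, and representatives
$e_1,\dots,e_t$. Proposition~\ref{prop:zero} applies to each $e_j$, so we can
choose $q_0\to q_1$ maximising $\sum_j|\pi_0B_{q_0}(e_j)|$. This gives the
bijections for the $e_j$. They follow for all $e$, since $qe$ is equivalent to
some $qe_j$.

An arrow into $qe$ is invertible exactly when it lies in the component of the
identity in $B_q(e)$. So invertibility is reflected. If the image of $a$ in
$\DD_0$ has a retraction, lift that to an arrow $r$ of $\DD$; then $ra$ is
invertible.
\end{proof}

\section{Finiteness of the slices in higher degrees}\label{sec:higher}

\begin{blanko}{Arrows with a given domain.}
Keep $c$, $\OO$ and $q_0$ as above, and let $q$ range over $\QQ_{/q_0}$. For
$d,e\in\OO$, write $d<e$ if $q_0d$ is a retract of $q_0e$ not equivalent to it.
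Let $B_q(d,e)\subset B_q(e)$ consist of the arrows with domain equivalent to
$qd$, and write
$$B_q(d,e)=R_q(d,e)\sqcup U_q(d,e),$$
where $R_q(d,e)$ consists of the split monomorphisms. By
Corollary~\ref{cor:stable}, these form sums of components of the system $B(e)$.
The system $R(d,e)$ is contractible if $q_0d\simeq q_0e$. Otherwise it is empty
unless $d<e$.
\end{blanko}

\begin{lemma}\label{lem:retracts}
If $d<e$ and $B(e,e)$ is $n$-small, then $R(d,e)$ is $n$-small.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $T$ be a component of $R(d,e)$. Choose $s:d\to e$ in
$\CC$ lying in $T$, and $r:e\to d$ in $\CC$ with $rs$ invertible in $\DD_0$,
hence in every $\DD$. We omit $q$ from the notation for these arrows. Let $A$ be
the component of $sr$ in $B(e,e)$. Let $Z_q$ be the finite $\infty$-groupoid of
chains
$$x\xrightarrow{a}x'\xrightarrow{b}qe\qquad\text{with } b\in A_q\text{ and } ba\in T_q.$$
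It has maps $\pi(a,b)=b$ to $A_q$ and $\rho(a,b)=ba$ to $T_q$.

The fibre $F_q$ of $\pi$ over $sr$ consists of the $a\in B_q(e)$ with
$sra\in T_q$. As $s$ is split monic, this says that $ra$ is invertible. So $F$
is a sum of components of $R(d,e)$, one of which is $T$. The restriction of
$\rho$ to $F_q$ factors through the $\infty$-groupoid of equivalences into $qd$.
It is therefore nullhomotopic.

Next, $\rho$ has a section up to homotopy. Indeed, the map
$r_*:\Map(qd,qe)\to\Map(qd,qd)$ is a base change of $r_*:B_q(e)\to B_q(d)$. Since
the component of $rs$ in $B_q(d)$ is contractible, $F_q$ is the
$\infty$-groupoid of arrows $\sigma:qd\to qe$ with a homotopy
$r\sigma\simeq rs$. The assignment $\sigma\mapsto(s,\sigma r)$ sends $s$ to
$(s,sr)\in Z_q$, so it maps $T_q$ into the component of $(s,sr)$. Its composite
with $\rho$ is $\sigma\mapsto\sigma\circ(rs)$, which is homotopic to the
identity of $T_q$.

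We can now verify Lemma~\ref{lem:small}(2), using~\ref{fibrations}. The map
$\pi_1(Z,(s,sr))\to\pi_1T$ is surjective and kills the image of $\pi_1F$. So
$\pi_1T$ is a quotient of an open subgroup of $\pi_1A$, and is of type~(F).

For cohomology we use induction on $k\le n$, treating all components of $R(d,e)$
and all finite coefficients at once. The case $k=0$ is clear. For $k\ge1$, the
two properties of $\rho$ show that it embeds $H^k(T;L)$ in the kernel of
$H^k(Z;\rho^*L)\to H^k(F;\rho^*L)$. This kernel is filtered by subquotients of
the groups
$$H^a\big(A;H^{k-a}(F;\rho^*L)\big),\qquad 1\le a\le k.$$
These are finite by the inductive hypothesis and the smallness of $A$.
\end{proof}

\begin{lemma}\label{lem:all}
Let $d\in\OO$. If $R(d,e)$ is $n$-small for every $e\in\OO$, then so is $B(d,e)$
for every $e\in\OO$.
\end{lemma}

\begin{proof}
Let $K\in\grpd_n$ be nonempty, and choose a base point. Both $B_q(d,-)$ and
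$U_q(d,-)$ are covariant functors, natural in $q$. Define a presheaf on the full
subcategory $q(\OO)\subset\DD$ by
$$Y_q=\fib\big(\Map(B_q(d,-),K)\to\Map(U_q(d,-),K)\big).$$
Then $Y_q(qe)\simeq\Map(R_q(d,e),K)$. By the hypothesis and
Lemma~\ref{lem:small}, the presheaf $Y=\colim_qq^*Y_q$ lies in $\PP_n(\CC)$. The
canonical map $\iota:q^*Y_q\to Y$ is an equivalence at $d$, as each $R_q(d,d)$
is contractible.

Put $H_q=\Aut(qd)$. Since $B_q(d,-)\simeq\Map(qd,-)\hq H_q$, evaluation at the
identity identifies $Y_q(qd)$ with $K$ carrying the trivial action. Moreover,
for any presheaf $X$ on $q(\OO)$,
\begin{equation}\label{eq:coind}
\Map(X,Y_q)\simeq\fib\big(\Map(X(qd)\hq H_q,K)\to\Map(X\otimes U_q(d,-),K)\big).
\end{equation}
Here $\otimes$ is the coend, and the map to $\Map(X(qd)\hq H_q,K)$ is given by
evaluation at $qd$.

Let $P(x)$ be the set of split epimorphisms $x\to q_0d$ in $h\DD_0$, modulo
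automorphisms of $q_0d$, with a base point added. This is a finite presheaf on
$q_0(\OO)$, and we also write $P$ for its pullbacks. We have $P(d)=\{*,1\}$, and
an arrow in $U_q(d,-)$ pulls every element of $P$ back to $*$.

Take $X=y(qe)\times P$ in \eqref{eq:coind}. Then $X(qd)\hq H_q$ is a sum of two
copies of $B_q(d,e)$, indexed by $*$ and $1$, and $X\otimes U_q(d,-)$ maps into
the first. So for every $\alpha:B_q(d,e)\to K$ there is a map
$$\phi_\alpha:y(qe)\times P\to Y_q$$
inducing $\alpha$ on the second copy. By \eqref{eq:flat}, the map
$\iota\circ q^*\phi_\alpha$ defines an element of the finite set
$\pi_0(Y^P)^\flat(e)$.

Suppose $\alpha,\beta:B_q(d,e)\to K$ define the same element. Then there is a
map $(A,a)\to(q^*y(qe),\id)$, with $A$ finite, such that the two resulting maps
$A\times P\to Y$ are homotopic. By Lemma~\ref{lem:colim}, the presheaves $A$ and
$Y$, these maps, $\iota$ and the homotopy all descend to some $q'\to q$.
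Restrict the homotopy along $a:y(q'e)\to A$, and evaluate at $q'd$ with its
$H_{q'}$-action. There $\iota$ is invertible, so $\alpha$ and $\beta$ become
homotopic on $B_{q'}(d,e)$.

Any finitely many elements of $\colim_q\pi_0\Map(B_q(d,e),K)$ are defined at a
common $q$. Hence this colimit has at most $|\pi_0(Y^P)^\flat(e)|$ elements.
\end{proof}

\begin{theorem}\label{thm:main}
For a small $\infty$-category $\CC$ and $0\le n\le\infty$, the following are
equivalent.
\begin{enumerate}
\item $\PP_n(\CC)$ is cartesian closed.
\item $\PP_n(\CC)$ is locally cartesian closed and has a subobject classifier.
\item $B(c)$ is $n$-small for every $c\in\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(2) is Proposition~\ref{prop:suff}, and (2)$\Rightarrow$(1) is
clear. Assume (1) and fix $c$. The equivalence classes of objects in $q_0(\OO)$
form a finite poset. We show by descending induction on $d$ that $B(d,e)$ is
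$n$-small for all $e\in\OO$. The inductive hypothesis and
Lemma~\ref{lem:retracts} make every $R(d,e)$ $n$-small, and Lemma~\ref{lem:all}
completes the step. Finally, $B(c)$ is a finite sum of systems $B(d,c)$.
\end{proof}

\begin{cor}
For an ordinary small category $\CC$, the finite presheaves of sets form a
cartesian closed category if and only if they form an elementary topos. This
happens if and only if, for each $c$, the number of isomorphism classes in
$D_{/c}$ is bounded as $D$ ranges over the quotient categories of $\CC$ with
finite hom sets. \qed
\end{cor}

\begin{cor}\label{cor:locfin}
If $\CC$ is locally finite, then $\PP_n(\CC)$ is cartesian closed if and only if
each object receives arrows from only finitely many objects, up to equivalence.
\end{cor}

\begin{proof}
The identity of $\CC$ is initial in $\QQ$, so $B(c)$ may be replaced by
$(\CC_{/c})^\simeq$. This has finite components, and finitely many of them for
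each domain.
\end{proof}

\section{Exponentials inherited from all presheaves}\label{sec:inherited}

\begin{blanko}{Virtually invertible arrows.}
An arrow of $\CC$ is \emph{virtually invertible} if every quotient inverts it,
or equivalently if every finite presheaf does. We call $c$ a \emph{virtual
retract} of $e$ if some composite $c\to e\to c$ is virtually invertible. An
object $e$ is \emph{maximal} if, whenever a composite $e\to e'\to e$ is
virtually invertible, so are both of its factors.

Let $\VV\subset\CC$ be the subcategory of maximal objects and virtually
invertible arrows, and put $\VV_{/c}=\VV\times_\CC\CC_{/c}$.
\end{blanko}

\begin{theorem}\label{thm:inherited}
For a small $\infty$-category $\CC$ and $0\le n\le\infty$, the following are
equivalent.
\begin{enumerate}
\item $\PP_n(\CC)$ is closed under exponentials in $\PP(\CC)$.
\item $\PP_n(\CC)$ is closed under dependent products in $\PP(\CC)$.
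\item Every $c\in\CC$ is a virtual retract of a maximal object, and
$|\VV_{/c}|$ is $n$-small.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(3). Fix $c$, and take $\OO$ and $q_0$ as in
Corollary~\ref{cor:stable}. An arrow of $\OO$ is virtually invertible exactly
when $q_0$ inverts it. So the maximal objects of $\OO$ are those that are
maximal in the finite poset of classes of $q_0(\OO)$, and $c$ is a virtual
retract of one of them.

As in Step~2 of Proposition~\ref{prop:zero}, there is a presheaf $P$ on $\OO$
with value $\{*,1\}$ at maximal objects and $\{*\}$ elsewhere, in which exactly
the arrows of $\VV$ preserve $1$. Given $K\in\grpd_n$, define $Y\to P$ by right
Kan extension of the constant presheaf $K$ from the elements $1$ to all elements
of $P$. No arrow leads from an element $1$ to an element $*$. Hence the fibres
of $Y\to P$ are $K$ over $1$ and a point over $*$, and $Y\in\PP_n(\CC)$.

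For the same reason, sections of $Y$ over $y(c)\times P$ can be computed on the
elements lying over $1$. These form $\VV_{/c}$. So $\Map(|\VV_{/c}|,K)$ is a
fibre of $Y^P(c)\to P^P(c)$, and is finite.

(3)$\Rightarrow$(2). Let $u:\VV\to\CC$ be the inclusion, and let
$\mathcal L\subset\PP_n(\VV)$ consist of the presheaves inverting all arrows.
Dependent products of such presheaves are computed pointwise, so $\mathcal L$ is
closed under them. The functor $u^*$ sends $\PP_n(\CC)$ to $\mathcal L$, and is
conservative on $\PP_n(\CC)$ by the hypothesis on virtual retracts. Its right
adjoint $u_*$ sends $\mathcal L$ to $\PP_n(\CC)$ by Lemma~\ref{lem:small}, since
$u_*G(c)=\Gamma(|\VV_{/c}|;G)$.

Take $Y\to X\xrightarrow{f}Z$ in $\PP_n(\CC)$. On slices over $X$, the right
adjoint of $u^*$ is $u_{X*}G=u_*G\times_{u_*u^*X}X$. Put
$\mathbb T=u_{X*}u^*$. Passing to right adjoints in
$u^*f^*\simeq(u^*f)^*u^*$ gives
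$$\Pi_f\circ u_{X*}\simeq u_{Z*}\circ\Pi_{u^*f}.$$
Hence $\mathbb T^kY$ and $\Pi_f\mathbb T^kY$ lie in $\PP_n(\CC)$ for all
$k\ge1$.

Given $c$, the set $\pi_0|\VV_{/c}|$ is finite. So there is a finite $m$ such
that $X,Y,Z$ are $m$-truncated at $c$ and at all objects of $\VV$ mapping to
$c$. By the formulae above, the same holds for all $\mathbb T^kY$ and
$\Pi_f\mathbb T^kY$ with $k\ge1$. By~\ref{tot}, both
$\Tot\mathbb T^{\bullet+1}Y$ and $\Tot\Pi_f\mathbb T^{\bullet+1}Y$ lie in
$\PP_n(\CC)$.

The map $Y\to\Tot\mathbb T^{\bullet+1}Y$ becomes an equivalence under $u^*$,
which preserves limits and splits the cosimplicial object. By conservativity it
is an equivalence. Therefore
$\Pi_fY\simeq\Tot\Pi_f\mathbb T^{\bullet+1}Y$ lies in $\PP_n(\CC)$.
\end{proof}

\begin{blanko}{Monoids.}
Let $\CC$ be an ordinary monoid $M$. Its object is maximal, and $\VV$ is the
smallest submonoid $V$ such that $ab\in V$ implies $a,b\in V$. Indeed, the units
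of a finite monoid have this closure property, and the indicator function of $V$
is a homomorphism to $\{1,0\}$. So $\PP_n(M)$ is closed under exponentials if
and only if the homotopy quotient $M\hq V$ by right multiplication is $n$-small.

For the multiplicative monoid of a field $k$ we get
$M\hq V\simeq 1\sqcup Bk^\times$. This is $\infty$-small for $k=\mathbb R$, but
only $0$-small for $k=\mathbb Q$.

For the multiplicative monoid of complex $2\times2$ matrices,
$V=\mathrm{GL}_2(\mathbb C)$ has infinitely many orbits, one for each column
space. So finite $M$-sets are not closed under exponentials. They nevertheless
form a topos. A finite quotient of $M$ collapses $V$, hence identifies an
idempotent of rank one with a nilpotent matrix, and so factors through
$\{1,0\}$. Thus Theorems~\ref{thm:main} and~\ref{thm:inherited} describe
different classes of bases.
\end{blanko}

\begin{blanko}{Invertible endomorphisms.}
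If all endomorphisms in $\CC$ are invertible, the functor to its poset
reflection is a conservative quotient, and $\VV=\CC^\simeq$. The criterion of
Theorem~\ref{thm:inherited} is then that each $(\CC_{/c})^\simeq$ be $n$-small.

For instance, let $\CC$ be obtained by adjoining a terminal object $t$ to an
$\infty$-groupoid $S$. The criterion says that $S$ is $n$-small. Here it is also
necessary for cartesian closure. Let $U$ be the subterminal presheaf supported
on $S$, and let $K\in\grpd_n$ be constant. Every point of $K^U(t)=\Map(S,K)$
comes from a finite presheaf, with value $K$ on $S$ and a point at $t$. So
$(K^U)^\flat(t)\to\Map(S,K)$ is surjective on $\pi_0$.

If $S$ is an infinite wedge of $(n+1)$-spheres, with $n<\infty$, it follows that
$\PP_n(\CC)$ is locally cartesian closed while $\PP_{n+1}(\CC)$ is not cartesian
closed.
\end{blanko}

\section{Changing the coefficients}\label{sec:coeff}

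By Corollary~\ref{cor:locfin}, $\grpd$-valued presheaves on a finite category
form a cartesian closed $\infty$-category. A single finite monoid is enough to
show that $\grpd$ is the largest class with this property, subject to a size
restriction that excludes $\Grpd$ itself. The proof is a non-additive form of
the periodic resolution over the dual numbers.

\begin{theorem}\label{thm:largest}
Let $\KK\subset\Grpd$ be a full subcategory containing the finite sets, whose
objects have countably many components. Let $M=\{1,x,0\}$ be the monoid with
zero in which $x^2=0$. If $\Fun(M\op,\KK)$ is cartesian closed, then
$\KK\subset\grpd$.
\end{theorem}

\begin{proof}
The representable presheaf $M$ belongs to $\Fun(M\op,\KK)$, so products and
exponentials there agree with those of $\PP(M)$. Constant presheaves show that
$\KK$ is closed under mapping spaces. If $\pi_0K$ is infinite then
$\pi_0\Map(K,K)$ is uncountable. Hence all objects of $\KK$ have finite $\pi_0$.

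Let $K\in\KK$, modelled by a Kan complex, and choose any base point. Let $K'$ be
$K$ with $x$ and $0$ acting as the constant map to the base point. Let
$A=\{x,0\}\subset M$, and put $H=\Map_{\PP(M)}(A,K')$, pointed by the constant
map.

Since $0\in M$ is fixed, the terminal presheaf $1$ is a retract of $M$. So $H$
is a retract of $\Map(M\times A,K')\in\KK$, and $\pi_0H$ is finite. Also
$\Map(1,K')$ is a retract of $K$ with constant idempotent, so it is
contractible.

Collapsing $A\subset M$ to a point gives an $M$-set isomorphic to $A$, and this
is a homotopy pushout. Hence $H$ is the fibre of the restriction map
$K=\Map(M,K')\to H$. That map is constant. So there is a pointed equivalence
$$H\simeq K\times\Omega H.$$
Iterating gives $\prod_{k\le m}|\pi_kK|\le|\pi_0H|$ for every $m$. The base
point was arbitrary, so $K$ is finite.
\end{proof}

\begin{blanko}{A rigid $\infty$-groupoid.}\label{X}
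To show that non-invertible arrows are needed for this conclusion, let $X$ be
the Bousfield--Kan $3$-completion of $B\Sigma_3$. Cohomology is now taken modulo
$3$. We use the following facts.
\begin{enumerate}
\item[(a)] $X$ is simply connected, and its homotopy groups are finite
$3$-groups. The map $B\Sigma_3\to X$ is a cohomology isomorphism, and
$\Map(-,X)$ inverts cohomology isomorphisms \cite{BK}, \cite[III.1]{AKO}.
\item[(b)] For a finite $3$-group $P$, the map $\Map(BP,B\Sigma_3)\to\Map(BP,X)$
is a bijection on $\pi_0$ and a $3$-completion on each component
\cite[Proposition~2.1]{BL}.
\end{enumerate}
In particular $\Map(BC_3,X)\simeq X\sqcup BC_3$, and the constant maps identify
$X$ with the null component of $\Map(BP,X)$.

We also use Zabrodsky's lemma in the following form. Suppose that $E\to B$ has
connected fibres $F$, and that the constant maps identify $X$ with the null
component of each $\Map(F,X)$. Then $\Map(B,X)$ is the union of the components
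of $\Map(E,X)$ that are null on the fibres. This follows by writing $\Map(E,X)$
as the sections over $B$ of the family $\Map(F,X)$.
\end{blanko}

\begin{lemma}\label{lem:rigid}
$X$ is not truncated, and $\Map(X,X)\simeq X\sqcup1$.
\end{lemma}

\begin{proof}
By (a), $X$ is not contractible. If $\pi_mX$ were its highest nontrivial
homotopy group, then $m\ge2$ and
$\pi_{m-1}\Map_*(BC_3,X)\cong\Hom(C_3,\pi_mX)\ne0$. But the null component of
$\Map_*(BC_3,X)$ is contractible by (b).

By (a), $\Map(X,X)\simeq\Map(B\Sigma_3,X)\simeq\Map(BC_3,X)^{hC_2}$. The null
component contributes $\Map(BC_2,X)\simeq X$. By (b), the other component is
equivariantly equivalent to the non-null component of $\Map(BC_3,B\Sigma_3)$. It
thus contributes the self-maps of $B\Sigma_3$ that are nontrivial on $C_3$.
These are the self-equivalences. They form a contractible space, since
$\Sigma_3$ has trivial centre and only inner automorphisms.
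\end{proof}

\begin{lemma}\label{lem:fromfinite}
If $A$ is a connected finite $\infty$-groupoid, then $\Map(A,X)$ is a finite sum
of copies of $X$, $BC_3$ and $1$.
\end{lemma}

\begin{proof}
For a prime $\ell$ and $k\ge2$, the constant maps give
$X\simeq\Map(K(\Z/\ell,k),X)$. For $\ell\ne3$ this is (a). For $\ell=3$ it
follows by induction on $k$, applying Zabrodsky's lemma to $1\to K(\Z/3,k)$. The
universal cover of $A$ is built from these spaces by fibrations, so it has the
same property. Thus $\Map(A,X)\simeq\Map(BH,X)$, where $H=\pi_1A$.

Let $f:BH\to X$, and let $\mathfrak F$ be the family of $3$-subgroups $P\le H$
such that $f$ is null on $BP$. Let $E$ be the universal $H$-CW complex for
$\mathfrak F$. Its $P$-fixed points are contractible for $P\in\mathfrak F$, and
empty otherwise. Over the category of orbits $H/P$ with $P\in\mathfrak F$ we
have
$$BH\simeq\colim BP,\qquad E/H\simeq\colim 1.$$
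By (b), $\Map(E/H,X)\to\Map(BH,X)$ is therefore an inclusion of components, and
its image contains $f$. There are finitely many families, so it suffices to
compute $\Map(E/H,X)$.

Let $S\le H$ be a Sylow $3$-subgroup. By (b), $f|_{BS}$ comes from a
homomorphism $S\to C_3$; let $T$ be its kernel. A subgroup of $S$ lies in
$\mathfrak F$ exactly when it lies in $T$. So $E/P\simeq B(P/(P\cap T))$ for all
$P\le S$.

For any $P\le H$, the cohomology of $E/P$ is computed by the $P$-invariant
cellular cochains of $E$. These have transfers satisfying the double coset
formula, and restriction followed by transfer is multiplication by the index.
The argument of Cartan and Eilenberg \cite[XII.10]{CE} thus identifies
$H^*(E/H)$ with the stable elements in $H^*(E/S)=H^*(B(S/T))$.

If $T=S$, then $E/H$ is acyclic and $\Map(E/H,X)\simeq X$. Otherwise
$S/T\cong C_3$. A stability condition for $P\le S$ is vacuous if $P\le T$, and
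otherwise asks for invariance under an automorphism of $C_3$. So
$H^*(E/H)=H^*(BC_3)^W$ for some $W\le\{\pm1\}$. There are two cases.
\begin{itemize}
\item If $W=1$, then $E/S\to E/H$ is a cohomology isomorphism, and
$\Map(E/H,X)\simeq X\sqcup BC_3$.
\item If $W=\{\pm1\}$, consider the map $E/H\to X$ induced by $f$. It is
non-null on $E/S\simeq BC_3$, so it identifies $H^*(X)$ with $H^*(BC_3)^W$.
Hence $\Map(E/H,X)\simeq\Map(X,X)\simeq X\sqcup1$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:exotic}
Let $\KK\subset\Grpd$ consist of the finite sums of products $A\times X^k$, with
$A\in\grpd$ and $k\ge0$. Then $\KK\supsetneq\grpd$, all homotopy sets and groups
of objects of $\KK$ are finite, and $\KK^S$ is cartesian closed for every
$\infty$-groupoid $S$.
\end{theorem}

\begin{proof}
The first two assertions follow from~\ref{X}(a) and Lemma~\ref{lem:rigid}.
Clearly $\KK$ is closed under finite sums and products. Exponentials over $S$
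are pointwise, so it remains to show that $\KK$ is closed under mapping spaces.
It suffices to take the source $A\times X^k$ with $A$ connected, and the target
either finite or equal to $X$.

For a finite target, the source may be replaced by one of its truncations. That
is finite, and hence so is the mapping space. For the target $X$,
Lemma~\ref{lem:rigid} and induction give
$\Map(X^k,X)\simeq X\sqcup\{1,\dots,k\}$. Therefore
$$\Map(A\times X^k,X)\simeq\Map(A,X)\sqcup\{1,\dots,k\},$$
which lies in $\KK$ by Lemma~\ref{lem:fromfinite}.
\end{proof}

\begin{blanko}{A remaining question.}\label{open}
The class in Theorem~\ref{thm:exotic} is not closed under pullbacks. Indeed,
$\Omega X$ is connected and not truncated, and receives no essential map from
$BC_3$, so it is not of the form $A\times X^k$.

Suppose that a class of $\infty$-groupoids with countably many components is
closed under both finite limits and mapping spaces. The first paragraph of the
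proof of Theorem~\ref{thm:largest}, applied to loop spaces, shows that all its
homotopy groups are finite. We have not been able to decide whether its objects
must be truncated.
\end{blanko}

\end{document}
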